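\documentclass[12pt,reqno]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rkk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bl}{\beta_{\rm lin}}
\newcommand{\bt}{\beta_{\rm tip}}
\newcommand{\gs}{\gamma_*}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\title{The Complete Average Integral Means Spectrum\\ of Whole-Plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duplantier, Nguyen, Nguyen and Zinsmeister predicted the average integral means spectrum of the unbounded whole-plane SLE$_\kappa$ map $f$ and of its $m$-fold transforms. For large moments only an upper bound was known. We prove their prediction for all moments. More generally, we determine the growth of the circular means of $\E|f'(z)^p(z/f(z))^q|$ for all $\kappa>0$, all \emph{complex} $p,q$, and any \emph{drift} in the driving Brownian motion. This proves the four-phase conjecture of Duplantier, Ho, Le and Zinsmeister in the whole real plane, and gives the spectrum with drift predicted from quantum gravity by Duplantier, Han, Nguyen and Zinsmeister. The estimates are sharp up to constants: the means are always of order $(1-r)^{-\beta}|\log(1-r)|^\nu$, with explicit $\beta$ and explicit $\nu\in\{1,0,-\frac12,-\frac32\}$. As a consequence, we obtain the exact order of the second moments of the Taylor coefficients of $f$ for every $\kappa$.
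\end{abstract}

\section{Introduction}
\subsection{The coefficient problem and Schramm--Loewner evolution}
Let $\mathcal S$ be the class of univalent functions $f(z)=z+\sum_{n\ge2}a_nz^n$ in the unit disk $\mathbb D$. Bieberbach's conjecture $|a_n|\le n$ was proved by de Branges with the help of Loewner's equation
\begin{equation}\label{loewner}
\partial_tf_t(z)=zf_t'(z)\,\frac{\lambda(t)+z}{\lambda(t)-z},\qquad e^{-t}f_t\in\mathcal S,\quad t\ge0,
\end{equation}
which has a unique solution for each measurable $\lambda$ with $|\lambda|=1$ \cite{Pom}. Duplantier, Nguyen, Nguyen and Zinsmeister \cite{DNNZ} asked how large the coefficients of $f:=f_0$ are on average when $\lambda(t)=e^{iL_t}$ and $L$ is a L\'evy process. The L\'evy processes with continuous paths are
\begin{equation}\label{drive}
L_t=\sqrt\kappa B_t+at,\qquad a\in\mathbb R,
\end{equation}
where $B$ is standard Brownian motion. We assume $\kappa>0$ throughout. For $a=0$, $f$ is the unbounded (interior) whole-plane SLE$_\kappa$ map.

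It is known that $\E|a_n|^2=1$ for SLE$_6$ and $\E|a_n|^2=n$ for SLE$_2$ \cite{DNNZ,L,LY2}. For other $\kappa$, power laws were suggested in \cite{DNNZ}. We write $X\lesssim Y$ if $X/Y$ is bounded above, and $X\asymp Y$ if also $Y\lesssim X$.

\begin{theo}\label{coef}
Let $\kappa_c:=14+2\sqrt{41}\approx26.8$. For whole-plane SLE$_\kappa$, as $n\to\infty$,
\[
\E|a_n|^2\asymp\begin{cases}n^{(5-\sqrt{1+4\kappa})/2},&\kappa<\kappa_c,\\ n^{8/\kappa-3}\log n,&\kappa=\kappa_c,\\ n^{8/\kappa-3},&\kappa>\kappa_c.\end{cases}
\]
\end{theo}

\subsection{Integral means spectra of whole-plane SLE}
Take $a=0$ and an integer $m\ge1$, and let $h^{(m)}(z):=z(f(z^m)/z^m)^{1/m}$ be the $m$-fold transform of $f$. Its average integral means spectrum is
\[
\beta_m(p):=\limsup_{r\to1^-}\frac{\log\int_0^{2\pi}\E|(h^{(m)})'(re^{i\theta})|^p\,d\theta}{-\log(1-r)},\qquad p\in\mathbb R.
\]
Put $p_0^*:=3(4+\kappa)^2/32\kappa$, $\gamma_0:=\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\big)/2\kappa$, and
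\[
\bar\beta(p):=\begin{cases}\bt:=\frac\kappa2\gamma_0^2-2\gamma_0-1,&p\le-1-3\kappa/8,\\
\beta_0:=\frac\kappa2\gamma_0^2,&-1-3\kappa/8\le p\le p_0^*,\\
\bl:=p-(4+\kappa)^2/16\kappa,&p\ge p_0^*.\end{cases}
\]
This is the spectrum of the bounded version of whole-plane SLE. It was predicted by Duplantier \cite{Dup} and Hastings \cite{Has}, and established by Beliaev and Smirnov \cite{BS} and Beliaev, Duplantier and Zinsmeister \cite{BDZ}.

According to \cite[Statement 1.1]{DNNZ} (see also Loutsenko and Yermolayeva \cite{LY1}), the point at infinity should produce a further phase for large $p$,
\[
B_m(p):=\Big(1+\frac2m\Big)p-\frac12-\frac12\sqrt{1+\frac{2\kappa p}m}.
\]
For $m=1$, the equality $\beta_1=B_1$ was proved in \cite{DNNZ} on part of the interval between the transition point and $p(\kappa):=(6+\kappa)(2+\kappa)/8\kappa$, and by Ho \cite{Ho} on all of it. For $p>p(\kappa)$ these works give only $\beta_1\le B_1$. The next theorem removes all restrictions. With $Z:=\sqrt{(m+1)(4+\kappa)^2+4m^2}$, define
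\[
p_m^*:=\frac{m(Z-2m-4)(Z+2m)}{8\kappa(m+1)^2},\qquad p_m^{**}:=m\,\frac{\kappa^2-16}{32\kappa}.
\]

\begin{theo}\label{mfold}
Let $p_c:=p_m^*$ if $(m-3)\kappa\le4(m+3)$, and $p_c:=p_m^{**}$ otherwise. For all $\kappa>0$ and $m\ge1$,
\[
\beta_m(p)=\bar\beta(p)\quad(p\le p_c),\qquad\qquad\beta_m(p)=B_m(p)\quad(p\ge p_c).
\]
\end{theo}

\subsection{Complex moments and drift}
Both theorems follow from a single estimate. Let $L$ be as in \eqref{drive}. For $p,q\in\mathbb C$ set
\[
F(z):=\E\Big|f'(z)^p\Big(\frac z{f(z)}\Big)^q\Big|,\qquad M(r):=\int_0^{2\pi}F(re^{i\theta})\,d\theta,
\]
with the branches equal to $1$ at $z=0$. Duplantier, Ho, Le and Zinsmeister \cite{DHLZ} introduced these means for real $p,q$ and $a=0$, and conjectured a diagram with four phases. They proved it in part of the plane. Ho \cite{Ho} enlarged that part, but an unbounded region of the fourth phase remained open. Complex moments and drift were considered by Duplantier, Han, Nguyen and Zinsmeister \cite{DHNZ}. They derived the fourth spectrum non-rigorously, and checked it on an integrable submanifold.

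Square roots are taken with non-negative real part. Define
\begin{gather}
\gamma_0:=\frac{4+\kappa-\Re\sqrt{(4+\kappa)^2-8\kappa p}}{2\kappa},\qquad
\gamma_1:=\frac{1+\Re\sqrt{(1-ia)^2+2\kappa(p-q)}}\kappa,\label{gammas}\\
\gs:=\frac{4+\kappa}{4\kappa},\qquad\bl:=\Re p-\kappa\gs^2,\qquad b(\gamma):=\bl+\kappa(\gamma-\gs)^2,\notag
\end{gather}
and put $\hat\gamma_0:=\min\{\gamma_0,\gs\}$, $\hat\gamma_1:=\max\{\gamma_1,\gs\}$.

\begin{theo}\label{main}
For all $\kappa>0$, $a\in\mathbb R$ and $p,q\in\mathbb C$, as $r\to1^-$,
\[
M(r)\asymp(1-r)^{-\beta(p,q)}\Big(\log\frac1{1-r}\Big)^{\nu},
\]
where
\begin{equation}\label{spec}
\beta(p,q)=\max\big\{b(\hat\gamma_0),\ b(\hat\gamma_0)-2\hat\gamma_0-1,\ b(\hat\gamma_1)\big\}
\end{equation}
and
\[
\nu=\begin{cases}
1&\text{if }-\frac12\le\gamma_0<\gs\text{ and }\gamma_0+\gamma_1=2\gs,\\
1&\text{if }\gamma_0=-\frac12\text{ and }\gamma_0+\gamma_1<2\gs,\\
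-\frac12&\text{if }\gamma_1<\gs=\gamma_0\text{ or }\gamma_1=\gs<\gamma_0,\\
-\frac32&\text{if }\gamma_1<\gs<\gamma_0,\\
0&\text{otherwise.}\end{cases}
\]
\end{theo}

\begin{rkk}\label{real}
Let $p,q$ be real and $a=0$. The maximum of the first two terms of \eqref{spec} is $\bar\beta(p)$. We have $\gamma_1>\gs$ exactly when $p-q>(\kappa^2-16)/32\kappa$, and then
\[
b(\gamma_1)=3p-2q-\tfrac12-\tfrac12\sqrt{1+2\kappa(p-q)}.
\]
So \eqref{spec} is the conjecture of \cite{DHLZ}. The line $q=2p$ corresponds to the bounded version of whole-plane SLE, whose linear phase $p>p_0^*$ therefore has $\nu=-3/2$.
\end{rkk}

\begin{rkk}
Define $\tau$ by $1+2\kappa\tau=(\kappa\gamma_1-1)^2$. Then $b(\gamma_1)=\Re p+2\tau-\frac12-\frac12\sqrt{1+2\kappa\tau}$. This is the formula of \cite[Claims 2.1 and 2.2]{DHNZ}, except that the arXiv text has $1+ia$ where \eqref{gammas} has $1-ia$. The sign is immaterial if $a=0$ or if $p-q$ is real. As $\kappa\to0$, our sign gives $\tau\to\Re\frac{p-q}{1-ia}$, the value proved in \cite{DHNZ} for the logarithmic spiral. For complex $p$, the bulk term $b(\gamma_0)$ corresponds to the mixed spectrum of harmonic measure and rotation predicted by Duplantier and Binder \cite{DB}.
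\end{rkk}

\begin{rkk}
For $m\ge4$, \cite[Statement 1.1]{DNNZ} gives both the piecewise description of Theorem \ref{mfold} and the expression $\max\{\bar\beta,B_m\}$. These differ for $p_0^*\le p<p_m^{**}$, where $B_m>\bl$. The piecewise description is the correct one.
\end{rkk}

We use the parabolic equation and the maximum principle of \cite{Has,BS}. The real trial functions come from \cite{BS,DNNZ}, the complex ones from \cite{DHNZ}, and sums of trial functions were used in \cite{BDZ,DHLZ}. Our proof departs from these works in two ways. Its subsolutions change sign, so that they need not be controlled near the tip. It also cuts each circle at a distance $(1-r)^\delta$ from the tip; beyond the cut, the equation is an autonomous one-dimensional heat equation up to integrable errors. The exponents $-\frac12$ and $-\frac32$ then reflect the classical dichotomy between critical and subcritical Schr\"odinger operators on the line \cite{Mur}. No earlier result on the spectrum is used. We do not prove that the ratios in Theorems \ref{coef} and \ref{main} converge, and we do not treat almost sure spectra.

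\subsection{Organization}
$\bullet$ Section \ref{sec2} deduces Theorem \ref{coef} from Theorem \ref{main}.\\
$\bullet$ Section \ref{sec3} derives the equation for $F$, and proves a global upper bound and a lower bound near the tip.\\
$\bullet$ Section \ref{sec4} studies the equation away from the tip and proves Theorems \ref{main} and \ref{mfold}.

\section{Coefficient estimates}\label{sec2}
\subsection{A relation between consecutive coefficients}
The map
\begin{equation}\label{stat}
\tilde f_t(z):=e^{-t}\lambda(t)^{-1}f_t(\lambda(t)z)
\end{equation}
is the time-zero map of the Loewner chain driven by $u\mapsto\lambda(t+u)/\lambda(t)$. For any L\'evy process $L$, it therefore has the law of $f$ and is independent of $(L_u)_{u\le t}$. Write $\E e^{ikL_t}=e^{-t\eta_k}$, $\mu_n:=\E|a_n|^2$ and $e_n:=\E[a_n\bar a_{n-1}]$, with $a_1=1$.

\begin{lemma}\label{rec}
For every L\'evy process and every $n\ge2$,
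\[
(n-1)\mu_n-n\mu_{n-1}=\Re\big[(\bar\eta_1-1)e_n\big].
\]
\end{lemma}
\begin{proof}
Let $a_n(t)$ be the coefficients of $e^{-t}f_t$, and $S_n:=\sum_{k\le n}ka_k$. By \eqref{loewner}, the right derivative of $a_n(t)$ at $t=0$ is $(n-1)a_n+2S_{n-1}$. By \eqref{stat},
$\E[a_n(t)\overline{a_k(t)}]=e^{-t\eta_{k-n}}\E[a_n\bar a_k]$.
The coefficients are bounded, so we may differentiate at $t=0$. The cases $k=n$ and $k=n-1$ give
\begin{align}
2\Re\,\E[S_{n-1}\bar a_n]&=-(n-1)\mu_n,\label{diag}\\
-\bar\eta_1e_n&=(2n-3)e_n+2\E[S_{n-1}\bar a_{n-1}]+2\E[a_n\bar S_{n-2}].\label{off}
\end{align}
Since $S_{n-1}=S_{n-2}+(n-1)a_{n-1}$, Eq.~\eqref{diag} at orders $n-1$ and $n$ yields
\[
2\Re\,\E[S_{n-1}\bar a_{n-1}]=n\mu_{n-1},\qquad2\Re\,\E[a_n\bar S_{n-2}]=-(n-1)(\mu_n+2\Re e_n).
\]
Substitute these in the real part of \eqref{off}.
\end{proof}

For $\eta_1=1$ the lemma gives $\mu_n=n$. For symmetric processes this was conjectured in \cite{DNNZ}, and proved in \cite{LY2} from the closely related equations for the first two Fourier modes of $\E|f'|^2$. We use the lemma as a Tauberian condition.

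\subsection{Proof of Theorem \ref{coef}}
Take $(p,q)=(2,0)$, with any drift, and put $\beta=\beta(2,0)$. Here $\gamma_0=\min\{1,4/\kappa\}$. If $4/3<\kappa<12$, then $\hat\gamma_0=\gs$ and $\bl>2/3$. Otherwise $b(\hat\gamma_0)=\kappa\gamma_0^2/2$. In both cases $\beta>0$. With $u_n:=n^2\mu_n$, Parseval's formula and Theorem \ref{main} give
\[
T(N):=\sum_{n\ge1}u_n(1-1/N)^{n-1}\asymp N^\beta(\log N)^\nu.
\]
Since $2|e_n|\le\mu_n+\mu_{n-1}$, Lemma \ref{rec} shows that $e^{-K/n}u_{n-1}\le u_n\le e^{K/n}u_{n-1}$ for some $K$ and all large $n$. Hence, for large $n$ and $N$,
\begin{equation}\label{slow}
u_n\lesssim\max\{n/N,N/n\}^K\,u_N.
\end{equation}
In particular $u_n\asymp u_N$ for $N\le n\le2N$, so $Nu_N\lesssim T(N)$.

Conversely, $\sum_{n\le\veps N}u_n$ is at most an absolute constant times $T(\lceil\veps N\rceil)$. As $\beta>0$, it is at most $T(N)/2$ for a small fixed $\veps$ and all large $N$. By \eqref{slow}, the remaining terms of $T(N)$ sum to $O(Nu_N)$. Thus, for every drift,
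\begin{equation}\label{coefgen}
\E|a_n|^2\asymp n^{\beta(2,0)-3}(\log n)^\nu.
\end{equation}

Now let $a=0$, so that $\gamma_1=(1+\sqrt{1+4\kappa})/\kappa$ and $b(\gamma_1)=(11-\sqrt{1+4\kappa})/2$. Set $\Delta:=\hat\gamma_0+\gamma_1-2\gs$. For $\kappa\le4/3$ we have $\hat\gamma_0=1$ and $\gamma_1>2/\kappa$, so $\Delta>0$. For $4/3<\kappa\le12$ we have $\hat\gamma_0=\gs<\gamma_1$, so again $\Delta>0$. For $\kappa>12$ we have $\gamma_0=4/\kappa<\gs$, and $\kappa\Delta=3+\sqrt{1+4\kappa}-\kappa/2$ has the sign of $\kappa_c-\kappa$. By Theorem \ref{main}, $(\beta,\nu)$ equals $(b(\gamma_1),0)$, $(8/\kappa,1)$ or $(8/\kappa,0)$ according as $\Delta>0$, $\Delta=0$ or $\Delta<0$. \qed

\section{Derivative moments}\label{sec3}
For $z=re^{i\theta}$ we use the notation
\[
y:=1-r^2=e^{-s},\qquad\rho:=|1-z|,\qquad\zeta:=\frac z{1-z},\qquad P:=1+2\Re\zeta=\frac y{\rho^2}.
\]
Note that $y\le2\rho\le4$. All estimates are meant for $s$ large and are uniform in $\theta$. Constants may depend on $\kappa,a,p,q$ and on the auxiliary parameters once these are fixed. The letter $K$ denotes such a constant.

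\subsection{The Beliaev--Smirnov equation}
We recall the derivation, which goes back to \cite{BS}; see \cite{DHLZ,DHNZ} for mixed moments. Let $\phi_t:=f_t^{-1}\circ f_0$, $z_t:=\phi_t(z)/\lambda(t)$ and $\zeta_t:=z_t/(1-z_t)$. By \eqref{loewner}, $\partial_t\phi_t=-\phi_t(1+2\zeta_t)$. Therefore $|z_t|$ decreases, and
\begin{gather*}
d\log z_t=-(1+2\zeta_t)\,dt-i\,dL_t,\\
\partial_t\log(e^t\phi_t/z)=-2\zeta_t,\qquad\partial_t\log(e^t\phi_t')=-4\zeta_t-2\zeta_t^2.
\end{gather*}
By \eqref{stat}, $f(z)=e^t\lambda(t)\tilde f_t(z_t)$, where $\tilde f_t$ is an independent copy of $f$. Hence
\[
F(z)=\E\Big[e^{\int_0^tV(z_u)du}F(z_t)\Big],\qquad V(z):=2\Re\big[q\zeta-p(2\zeta+\zeta^2)\big].
\]
The function $F$ is positive, and it is smooth because $\mathcal S$ is compact. It\^o's formula gives
\[
\Big(\frac\kappa2\partial_\theta^2-(a+2\Im\zeta)\partial_\theta-Pr\partial_r+V\Big)F=0.
\]
Since $Pr\partial_r=2|\zeta|^2\partial_s$, this reads
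\begin{equation}\label{pde}
QF=0,\qquad Q:=\partial_s-\frac1{2|\zeta|^2}\Big(\frac\kappa2\partial_\theta^2-(a+2\Im\zeta)\partial_\theta+V\Big).
\end{equation}

We shall apply the maximum principle in the annulus $\{s\ge s_0\}$, and in the region $\Omega\cap\{s\ge s_0\}$ of Section \ref{sec4}. It takes the following form.
\begin{itemize}
\item If $QB\ge0$, and $F\le B$ on the parabolic boundary, then $F\le B$.
\item If $QB\le0$ \emph{wherever $B>0$}, and $B\le F$ on the parabolic boundary, then $B\le F$.
\end{itemize}
Indeed, for $s_0\le s\le S$ choose $\Lambda>\max V/2|\zeta|^2$. At a positive maximum of $e^{-\Lambda s}u$ off the parabolic boundary, one has $Qu>0$. Take $u=F-B$ or $u=B-F$; in the second case $B>F>0$ at such a point. The boundary condition at $s=s_0$ can always be met by multiplying $B$ by a positive constant.

\subsection{Action of the differential operator}
For $\alpha\in\mathbb C$ define
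\[
A(\alpha):=-\frac\kappa2\alpha^2+(1-ia)\alpha+p-q,\qquad C(\alpha):=-\frac\kappa2\alpha^2+\Big(2+\frac\kappa2\Big)\alpha-p.
\]

\begin{lemma}\label{action}
Let $\gamma=\Re\alpha$ and $\psi:=e^{\beta s}|(1-z)^\alpha|^2\asymp e^{\beta s}\rho^{2\gamma}$. Then
\begin{equation}\label{act}
\frac{Q\psi}\psi=\beta-b(\gamma)-\Re\frac{C(\alpha)P}{\bar\zeta}+\Re\frac{A(\alpha)}{\bar\zeta}=\beta-b(\gamma)+O(y/\rho)+O(\rho).
\end{equation}
If $C(\alpha)$ is real and non-positive, then $Q\psi/\psi\ge\beta-b(\gamma)-K\rho$. If $A(\alpha)$ is real and non-positive, then $Q\psi/\psi\ge\beta-b(\gamma)-Ky/\rho$.
\end{lemma}
\begin{proof}
Let $\ell:=2\Re[\alpha\log(1-z)]$. Then $r\ell_r=-2\Re(\alpha\zeta)$, $\ell_\theta=2\Im(\alpha\zeta)$, and
\[
\ell_{\theta\theta}=2\Re[\alpha\zeta(1+\zeta)],\qquad\ell_\theta^2=2|\alpha\zeta|^2-2\Re(\alpha^2\zeta^2).
\]
Collecting terms, we find
\[
-2|\zeta|^2\,Q\psi/\psi=(\kappa|\alpha|^2-2\beta)|\zeta|^2+2\Re\big[C(\alpha)(\zeta^2+\zeta)-A(\alpha)\zeta\big].
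\]
Now $\zeta^2+\zeta=P\zeta-|\zeta|^2$ and $\frac\kappa2|\alpha|^2-\Re C(\alpha)=b(\gamma)$. Together with $|\zeta|=r/\rho$, this gives \eqref{act}.

Next, $\Re(1/\bar\zeta)=(P-1)/2|\zeta|^2$ and $P/|\zeta|^2=y/r^2$. So if $C(\alpha)\le0$, the term containing $C(\alpha)$ in \eqref{act} is at least $-Ky$. The same holds for the term containing $A(\alpha)$ if $A(\alpha)\le0$. Finally, $y\le2\rho$ and $y\le2y/\rho$.
\end{proof}

\begin{lemma}\label{roots}
For each $\gamma\le\gamma_0$ there is $\alpha$ with $\Re\alpha=\gamma$ and $C(\alpha)\le0$, with equality if and only if $\gamma=\gamma_0$. For each $\gamma\ge\gamma_1$ there is $\alpha$ with $\Re\alpha=\gamma$ and $A(\alpha)\le0$, with equality if and only if $\gamma=\gamma_1$.
\end{lemma}
\begin{proof}
Both polynomials have the form $-\frac\kappa2[(\alpha-c)^2-w^2]$, with $w=w_1+iw_2$ and $w_1\ge0$. For $C$ we have $\gamma_0=\Re(c-w)$, and for $A$ we have $\gamma_1=\Re(c+w)$. In the cases of equality, take the corresponding root. Otherwise $u:=\gamma-\Re c$ satisfies $|u|>w_1$. Take $\alpha=c+u+iv$ with $v=w_1w_2/u$. Then $(\alpha-c)^2-w^2=(u^2-w_1^2)+(w_2^2-v^2)>0$.
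\end{proof}

\subsection{A global upper bound}
\begin{prop}\label{upper}
Suppose that $g_0<g<g_1$, $g_0\le\gamma_0$, $g_1\ge\gamma_1$, and
\[
b(g_0)\le\beta'<\beta,\qquad b(g_1)<\beta,\qquad\beta-\beta'<2(g-g_0).
\]
Then $F\lesssim e^{\beta's}\rho^{2g_0}+e^{\beta s}\rho^{2g}$.
\end{prop}
\begin{proof}
By Lemma \ref{roots}, choose $\alpha_j$ with $\Re\alpha_j=g_j$, $C(\alpha_0)\le0$ and $A(\alpha_1)\le0$. Put
\[
\Psi_0:=e^{\beta's}|(1-z)^{\alpha_0}|^2,\qquad\Psi:=e^{\beta s}\rho^{2g},\qquad\Psi_1:=e^{\beta s}|(1-z)^{\alpha_1}|^2,
\]
and $B:=(1-1/s)\Psi_0+\Psi+N\Psi_1$, with $N>0$ to be chosen. Since $\Psi_1\lesssim\Psi$, it suffices to prove that $QB\ge0$ for large $s$. Let $2\veps:=\beta-\max\{b(g_0),b(g_1)\}>0$. By Lemma \ref{action} and the convexity of $b$,
\[
QB\ge(s^{-2}-K\rho)\Psi_0+(2\veps-Ky/\rho-K\rho)\Psi+N(2\veps-Ky/\rho)\Psi_1.
\]
Fix $\sigma\in(0,1)$ with $2K\sigma\le\veps$, and consider three zones.

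$\bullet$ $\rho\ge\sigma$. Here $Ky/\rho\le\veps$ for large $s$, $\Psi_0=o(\Psi)$ and $\Psi\asymp\Psi_1$. We fix $N$ so large that the last term dominates the other two.

$\bullet$ $y/\sigma\le\rho\le\sigma$. Here $QB\ge(s^{-2}-K\rho)\Psi_0+\veps\Psi$. The first term is negative only if $\rho>s^{-2}/K$. In that case $\Psi_0/\Psi\lesssim e^{(\beta'-\beta)s}s^{4(g-g_0)}\to0$.

$\bullet$ $\rho\le y/\sigma$. Here $\rho\asymp y$, and the first term is at least $\frac12s^{-2}\Psi_0$. The other two are $O(\Psi)$, and $\Psi/\Psi_0\asymp e^{(\beta-\beta'-2(g-g_0))s}$ is exponentially small.
\end{proof}

\subsection{Estimates near the tip}
From now on we write $\beta_0:=b(\gamma_0)$ and $\bt:=\beta_0-2\gamma_0-1$, also for complex $p$.

\begin{prop}\label{lower}
If $\gamma_0\le\gs$ and $0<\delta<1$, then $F\gtrsim e^{\beta_0s}\rho^{2\gamma_0}$ for $\rho\le5y^\delta$.
\end{prop}
\begin{proof}
Let $\alpha_0$ be a root of $C$ with real part $\gamma_0$, and let $\sigma:=\delta/2\kappa$. Put
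\[
\Psi_0:=e^{\beta_0s}|(1-z)^{\alpha_0}|^2,\qquad\Psi:=e^{(\beta_0+\sigma\delta)s}\rho^{2(\gamma_0+\sigma)},\qquad B:=(1+1/s)\Psi_0-\Psi.
\]
Since $\gamma_0\le\gs$, we have $b(\gamma_0+\sigma)\le\beta_0+\kappa\sigma^2=\beta_0+\sigma\delta/2$. So \eqref{act} gives
\[
QB\le(K\rho-s^{-2})\Psi_0+(K\rho+Ky/\rho-\sigma\delta/2)\Psi.
\]
Moreover $\Psi/\Psi_0\asymp(\rho y^{-\delta/2})^{2\sigma}$. Hence $B>0$ forces $\rho\lesssim y^{\delta/2}$, and at such points, for large $s$,
\[
QB\le-\tfrac12s^{-2}\Psi_0+(Ky/\rho-\sigma\delta/4)\Psi.
\]
The last term is positive only if $\rho\asymp y$, and then it is $O(y^\sigma)\Psi_0$. Thus $QB\le0$ wherever $B>0$, and so $F\ge cB$ for some $c>0$. For $\rho\le5y^\delta$ we have $\Psi=o(\Psi_0)$.
\end{proof}

\begin{cor}\label{tip}
If $\gamma_0\le\gs$, $\gamma_0+\gamma_1\le2\gs$ and $0<\delta<1$, then $F\asymp e^{\beta_0s}\rho^{2\gamma_0}$ for $\rho\le5y^\delta$.
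\end{cor}
\begin{proof}
Let $0<\sigma<\delta/4\kappa$. Apply Proposition \ref{upper} with $\beta'=\beta_0$, $\beta=\beta_0+\sigma\delta$ and
\[
g_0=\gamma_0,\qquad g=\gamma_0+\sigma,\qquad g_1=\max\{2\gs-\gamma_0,\gamma_0+2\sigma\}.
\]
This is allowed because $b(g_1)\le\beta_0+4\kappa\sigma^2<\beta$. The ratio of the second term of the bound to the first is $(\rho y^{-\delta/2})^{2\sigma}$, which tends to $0$. The lower bound is Proposition \ref{lower}.
\end{proof}

\section{Multifractal spectra}\label{sec4}
\subsection{Restriction to the unit circle}
For $0<\theta<2\pi$ let
\[
\xi:=\log\tan(\theta/4)\in\mathbb R,\qquad\rho_0:=|1-e^{i\theta}|=2/\cosh\xi\asymp e^{-|\xi|}.
\]
Then $\partial_\xi=\rho_0\partial_\theta$. Primes now denote $\xi$-derivatives. For $\delta\in(0,\frac12]$ define
\[
\Omega:=\{|\xi|\le\delta s\},\qquad\Gamma:=\{|\xi|=\delta s\},\qquad D:=\{|\xi|\ge\delta s\}\cup\{\theta=0\}.
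\]
We have $\rho\le5y^\delta$ in $D$, $\rho\asymp\rho_0\gtrsim y^\delta$ in $\Omega$, and $\rho\asymp y^\delta$ on $\Gamma$.

Setting $r=1$ in the coefficients of $Q$, so that $|\zeta|=1/\rho_0$ and $2\Im\zeta=\cot(\theta/2)$, we obtain $\partial_s-H$, where
\[
Hu=\frac\kappa4\,\frac{(w_0u')'}{w_0}+Wu,\qquad w_0:=\rho_0^{-4\gs}e^{-2a\theta/\kappa},\qquad W:=\tfrac12\rho_0^2V(e^{i\theta}).
\]
Both $W$ and $w_0'/w_0$ are bounded.

In $\Omega$ we have $\zeta(re^{i\theta})=\zeta(e^{i\theta})(1+O(y/\rho_0))$. The coefficients of $\partial_\theta^2$, $\partial_\theta$ and $1$ in $Q$ therefore differ from their values at $r=1$ by $O(y\rho_0)$, $O(y)$ and $O(y/\rho_0)$, respectively. Consequently
\begin{equation}\label{err}
|QU-(\partial_s-H)U|\lesssim e^{-s/2}(|U|+|U'|+|U''|)\quad\text{in }\Omega.
\end{equation}

Consider a smooth $U>0$ with $|U'|+|U''|\lesssim U$ in $\Omega$. We call it an \emph{upper barrier} if $(\partial_s-H)U\ge-Ks^{-2}U$ in $\Omega$, a \emph{lower barrier} if $(\partial_s-H)U\le Ks^{-2}U$ in $\Omega$, and a \emph{barrier} if it is both.

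\begin{lemma}\label{transfer}
Let $U$ be a lower barrier and $\tilde U$ an upper barrier.
\begin{itemize}
\item[(i)] If $F\lesssim\tilde U$ on $\Gamma$, then $F\lesssim\tilde U$ in $\Omega$. If $F\gtrsim U$ on $\Gamma$, then $F\gtrsim U$ in $\Omega$.
\item[(ii)] If $U/\tilde U\to0$ on $\Gamma$, and $\tilde U\lesssim U$ for $|\xi|\le1$, then $F\gtrsim U$ for $|\xi|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{err}, $Q(e^{-K/s}\tilde U)\ge0\ge Q(e^{K/s}U)$ for $K$ large. The maximum principle gives (i). For (ii), fix $\veps>0$ with $\veps\tilde U\le U/2$ for $|\xi|\le1$. The function $B:=e^{K/s}U-\veps e^{-K/s}\tilde U$ satisfies $QB\le0$, and it is negative on $\Gamma$ for large $s$. Hence $F\ge cB$ in $\Omega$ for some $c>0$. Finally, $B\ge U/2$ for $|\xi|\le1$.
\end{proof}

\subsection{Solutions of the boundary equation}
For $\vphi>0$ we have
\begin{equation}\label{doob}
H(\vphi v)=vH\vphi+\vphi\,\mathcal Lv,\qquad\mathcal Lv:=\frac\kappa4\,\frac{(\omega v')'}\omega,\qquad\omega:=w_0\vphi^2.
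\end{equation}

\begin{lemma}\label{ode}
Let $\gamma\ge\hat\gamma_1$. There is $\vphi>0$ with $H\vphi=b(\gamma)\vphi$ and $|\vphi'|+|\vphi''|\lesssim\vphi$, which has the following behavior as $\xi\to\pm\infty$, with $c_\pm>0$.
\begin{itemize}
\item[(a)] If $\gamma=\gamma_1$, then $\vphi\asymp\rho_0^{2\gamma}$ and $\omega=c_\pm e^{-4(\gamma-\gs)|\xi|}(1+O(e^{-|\xi|}))$.
\item[(b)] If $\gamma>\hat\gamma_1$, then $\vphi\asymp\rho_0^{2(2\gs-\gamma)}$.
\item[(c)] If $\gamma=\gs>\gamma_1$, then $\vphi\asymp(1+|\xi|)\rho_0^{2\gs}$ and $\omega=c_\pm(|\xi|+c_\pm')^2+O(e^{-|\xi|/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\alpha$ from Lemma \ref{roots}, with $\Re\alpha=\gamma$ and $A:=A(\alpha)\le0$. Let
\[
\chi:=|(1-e^{i\theta})^\alpha|^2=\rho_0^{2\gamma}e^{(\pi-\theta)\Im\alpha}.
\]
Letting $r\to1$ in \eqref{act} gives $H\chi=(b(\gamma)+\frac12A\rho_0^2)\chi$. The ratio $\chi'/\chi$ is bounded, and the weight $w:=w_0\chi^2$ has the asymptotics stated for $\omega$ in (a). In case (a), $A=0$ and we take $\vphi=\chi$.

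In the other cases $A<0$. We take $\vphi=\chi v$, where
\[
(wv')'=\frac{2|A|}\kappa\rho_0^2\,wv,\qquad v(0)=1,\quad v'(0)=0.
\]
By \eqref{doob}, $H\vphi=b(\gamma)\vphi$. We treat $\xi>0$, the other side being identical. There $v\ge1$, and $J:=wv'$ is positive and increasing. With $S(\xi):=\int_0^\xi w^{-1}$, we have $v\le1+JS$, $w\lesssim1$ and $wS\lesssim\xi$. Hence $J'\lesssim e^{-2\xi}(1+\xi J)$. By Gronwall's lemma $J$ is bounded, so $J=J_\infty+O(\xi e^{-2\xi})$ with $J_\infty>0$. It follows that $v\asymp1+S$.

In case (b), $v\asymp1/w\asymp\rho_0^{-4(\gamma-\gs)}$. In case (c), $v'=c+O(e^{-\xi})$ with $c>0$, so $v=c(\xi+c')+O(e^{-\xi})$. This gives the stated asymptotics. In both cases $v'/v=J/(wv)$ is bounded. The bound on $\vphi''$ follows from the equation.
\end{proof}

The next lemma provides the logarithmic corrections in the linear phase.

\begin{lemma}\label{gauss}
Suppose that $\gamma_1\le\gs$. Let $n=1$ if $\gamma_1=\gs$, and $n=3$ otherwise. Take $\vphi$ from Lemma \ref{ode} with $\gamma=\gs$. There is a function $R\ge0$, with $R(\xi)\sim\xi^2/\kappa$ as $|\xi|\to\infty$, such that the following holds. If
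\[
v(s,\xi):=s^{-n/2}e^{-R(\xi)/s},\qquad v_c(s,\xi):=\int_0^\infty e^{-cu}v(s+u,\xi)\,du,
\]
where $c>0$, or $c=0$ and $n=3$, then $e^{\bl s}\vphi v$ and $e^{\bl s}\vphi v_c$ are barriers.
\end{lemma}
\begin{proof}
Define $R$ by $\mathcal LR=n/2$ and $R(0)=R'(0)=0$. Then $R'=\frac{2n}{\kappa\omega}\int_0^\xi\omega$, so $R\ge0$. By Lemma \ref{ode}(a) and (c), there is a constant $c'$ such that
\[
R'=\frac2\kappa(\xi+c')+O(\xi^{-2}),\qquad R=\frac1\kappa(\xi+c')^2+O(1)\qquad(\xi\to+\infty),
\]
and similarly at $-\infty$. Therefore $R-\frac\kappa4R'^2$ is bounded on $\mathbb R$, and
\[
(\partial_s-\mathcal L)v=s^{-2}\Big(R-\frac\kappa4R'^2\Big)v=O(s^{-2})\,v.
\]
Since $\omega'/\omega$ is bounded, $|R'|+|R''|\lesssim1+|\xi|$. Thus $|v'|+|v''|\lesssim v$ for $|\xi|\le s$. Both estimates pass to $v_c$ by integration. We conclude with \eqref{doob}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
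We must show that $M\asymp e^{\beta(p,q)s}s^\nu$. We use the elementary estimate
\begin{equation}\label{int}
\int_0^{2\pi}\rho^{2\gamma}d\theta\asymp\begin{cases}1,&\gamma>-\frac12,\\ s,&\gamma=-\frac12,\\ e^{-(2\gamma+1)s},&\gamma<-\frac12.\end{cases}
\end{equation}
The part of this integral lying in $D$ has the same order if $\gamma<-\frac12$, and is $O(e^{-(2\gamma+1)\delta s})$ if $\gamma>-\frac12$.

The five cases below cover all parameters. In the first four we take $\delta=\frac12$. In the first three, Corollary \ref{tip} gives $F\asymp e^{\beta_0s}\rho^{2\gamma_0}$ in $D$, and in particular on $\Gamma$.

\medskip\noindent$\bullet$ \emph{Case I: $\gamma_0<\gs$ and $\gamma_0+\gamma_1<2\gs$.}
Here $\beta_0>b(\hat\gamma_1)$. Take $\vphi$ from Lemma \ref{ode}(b) with $\gamma=2\gs-\gamma_0$, so that $b(\gamma)=\beta_0$ and $\vphi\asymp\rho_0^{2\gamma_0}$. Then $e^{\beta_0s}\vphi$ is a barrier, comparable to $F$ on $\Gamma$. By Lemma \ref{transfer}(i),
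\[
F\asymp e^{\beta_0s}\rho^{2\gamma_0}
\]
on the whole circle. The result follows from \eqref{int}.

\medskip\noindent$\bullet$ \emph{Case II: $\gamma_0<\gs$ and $\gamma_0+\gamma_1=2\gs$.}
Here $\gamma_1>\gs$ and $b(\gamma_1)=\beta_0$. Take $\vphi$ from Lemma \ref{ode}(a), and solve $\mathcal LR=1$ with $R(0)=R'(0)=0$. Then $R'=\frac4{\kappa\omega}\int_0^\xi\omega$, and $\omega$ decays exponentially. Therefore
\[
R\ge0,\qquad1+R\asymp1/\omega\asymp\rho_0^{2(\gamma_0-\gamma_1)},\qquad|R'|+|R''|\lesssim1+R.
\]
By \eqref{doob}, $U:=e^{\beta_0s}\vphi\,(s+R)$ solves $(\partial_s-H)U=0$, so it is a barrier. We have $U\asymp e^{\beta_0s}(s\rho_0^{2\gamma_1}+\rho_0^{2\gamma_0})$. In $D$, $s\rho^{2\gamma_1}=o(\rho^{2\gamma_0})$. By Lemma \ref{transfer}(i),
\[
F\asymp e^{\beta_0s}\big(s\rho^{2\gamma_1}+\rho^{2\gamma_0}\big)
\]
on the whole circle. By \eqref{int}, $M\asymp se^{\beta_0s}$ if $\gamma_0\ge-\frac12$, and $M\asymp e^{\bt s}$ otherwise.

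\medskip\noindent$\bullet$ \emph{Case III: $\gamma_0=\gs\ge\gamma_1$.}
Here $\beta_0=\bl$. The contribution of $D$ to $M$ is exponentially smaller than $e^{\bl s}$. Take $\vphi$ as in Lemma \ref{gauss}.

If $\gamma_1=\gs$, the barrier $e^{\bl s}\vphi\asymp e^{\bl s}\rho_0^{2\gs}$ is comparable to $F$ on $\Gamma$, hence in $\Omega$. So $M\asymp e^{\bl s}$.

If $\gamma_1<\gs$, then $v_0=\int_s^\infty u^{-3/2}e^{-R/u}du\asymp(s+R)^{-1/2}$. The barrier
\[
e^{\bl s}\vphi v_0\asymp e^{\bl s}\rho_0^{2\gs}\,\frac{1+|\xi|}{\sqrt s+|\xi|}
\]
is comparable to $F$ on $\Gamma$, hence in $\Omega$. So $M\asymp s^{-1/2}e^{\bl s}$.

\medskip\noindent$\bullet$ \emph{Case IV: $\gamma_0>\gs\ge\gamma_1$.}
Let $0<\sigma\le\min\{\gamma_0-\gs,\delta/10\kappa\}$. Apply Proposition \ref{upper} with
\[
(g_0,g,g_1)=(\gs+\sigma,\gs+2\sigma,\gs+3\sigma),\qquad\beta'=\bl+9\kappa\sigma^2,\qquad\beta=\bl+10\kappa\sigma^2.
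\]
It gives
\begin{equation}\label{small}
F\lesssim e^{\beta s}\rho^{2\gs+2\sigma}\lesssim e^{(\bl-\sigma\delta)s}\rho^{2\gs}\quad\text{in }D.
\end{equation}
Take the barriers $U:=e^{\bl s}\vphi v$ and $\tilde U:=e^{\bl s}\vphi v_c$ of Lemma \ref{gauss}. On $\Gamma$, restricting the integral defining $v_c$ to $s/\sqrt c\le u\le s/\sqrt c+1$, we get
\[
v=e^{-(\delta^2/\kappa+o(1))s},\qquad v_c\ge e^{-(\sqrt c\,(1+\delta^2/\kappa)+o(1))s}.
\]
Fix $c>0$ with $\sqrt c\,(1+\delta^2/\kappa)<\min\{\sigma\delta,\delta^2/\kappa\}$. Then $F\lesssim\tilde U$ and $U/\tilde U\to0$ on $\Gamma$. Also $v_c\le c^{-1}s^{-n/2}$ everywhere, and $v\asymp s^{-n/2}$ for $|\xi|\le1$.

By Lemma \ref{transfer}, $F\lesssim s^{-n/2}e^{\bl s}\vphi$ in $\Omega$, and the reverse inequality holds for $|\xi|\le1$. Since $\int\vphi\,d\theta<\infty$, and $D$ is negligible by \eqref{small}, we obtain $M\asymp s^{-n/2}e^{\bl s}$. Here $n=1$ if $\gamma_1=\gs$, and $n=3$ if $\gamma_1<\gs$.

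\medskip\noindent$\bullet$ \emph{Case V: $\gamma_1>\gs$ and $\gamma_0+\gamma_1>2\gs$.}
Put $b_1:=b(\gamma_1)$, so that $b_1>b(\hat\gamma_0)$. Fix $g\in(\gs,\gamma_1)$ and let
\[
\beta':=\max\{b(\hat\gamma_0),\ b_1-(g+\gs-2\hat\gamma_0)\}<b_1.
\]
Choose $\delta\le\frac12$ so small that, with $\veps:=(g-\gs)\delta$,
\[
\beta'+2(\gamma_1-\hat\gamma_0)\delta\le b_1,\qquad\veps<b_1-\bl.
\]
Proposition \ref{upper} applies with $g_0=\hat\gamma_0$, $g_1=\gamma_1$ and $\beta=b_1+\veps$, because $\beta-\beta'\le\veps+g+\gs-2\hat\gamma_0<2(g-\hat\gamma_0)$. It gives
\begin{equation}\label{two}
F\lesssim e^{\beta's}\rho^{2\hat\gamma_0}+e^{(b_1+\veps)s}\rho^{2g}.
\end{equation}

With $\vphi\asymp\rho_0^{2\gamma_1}$ from Lemma \ref{ode}(a), define
\[
U:=e^{b_1s}\vphi,\qquad U_*:=e^{(b_1-\veps)s}\rho_0^{2\gs},\qquad\tilde U:=U+U_*.
\]
The function $U$ is a barrier. By \eqref{act} at $r=1$,
\[
(\partial_s-H)\tilde U=\big(b_1-\veps-\bl+O(\rho_0)\big)U_*.
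\]
The right-hand side can be negative only for $\xi$ in a fixed bounded set, and there it is $O(e^{-\veps s})U$. So $\tilde U$ is an upper barrier.

On $\Gamma$, the first term of \eqref{two} is $O(U)$ by the choice of $\delta$, and the second is $O(U_*)$ by the choice of $\veps$. Moreover $U/U_*\asymp e^{(\veps-2(\gamma_1-\gs)\delta)s}\to0$ on $\Gamma$. Lemma \ref{transfer} gives $F\lesssim\tilde U$ in $\Omega$, and $F\gtrsim U$ for $|\xi|\le1$. The contribution of $\Omega$ to $M$ is therefore of exact order $e^{b_1s}$.

It remains to integrate \eqref{two} over $D$. The second term contributes $O(e^{(b_1+\veps-(2g+1)\delta)s})=o(e^{b_1s})$. If $\gamma_0\ge-\frac12$, the first term contributes $O(se^{\beta's})=o(e^{b_1s})$, and so $M\asymp e^{b_1s}$. If $\gamma_0<-\frac12$, it contributes $O(e^{(\beta'-2\gamma_0-1)s})$, where
\[
\beta'-2\gamma_0-1=\max\{\bt,\ b_1-g-\gs-1\}.
\]
In that case Proposition \ref{lower} also gives $M\gtrsim e^{\bt s}$. Hence $M\asymp e^{b_1s}+e^{\bt s}$.

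\medskip
In each case the exponents found are those of Theorem \ref{main}. \qed

\subsection{Spectrum of the $m$-fold whole-plane SLE}
We now prove Theorem \ref{mfold}. Since
\[
(h^{(m)})'(z)=f'(z^m)\big(z^m/f(z^m)\big)^{1-1/m},
\]
the integral means of order $p$ of $h^{(m)}$ equal $M(r^m)$ with $q=(1-1/m)p$. So Theorem \ref{main} gives their exact order, with
\[
\gamma_1=\frac1\kappa\Big(1+\Re\sqrt{1+2\kappa p/m}\Big),\qquad b(\gamma_1)=B_m(p)\quad(p\ge0).
\]
By Remark \ref{real}, the spectrum is $\bar\beta(p)$ in Cases I--IV. In Case V with $p\ge0$ we have $\gamma_0\ge0$, so the spectrum is $B_m(p)$. It remains to locate Case V.

For $p\le0$ we have $\gamma_0\le0$ and $\gamma_1\le2/\kappa<2\gs$, so we are in Case I. For $p\ge0$, $\gamma_0$ is non-decreasing and $\gamma_1$ is increasing. Moreover $\gamma_0<\gs$ exactly when $p<p_0^*$, and $\gamma_1>\gs$ exactly when $p>p_m^{**}$. The inequality $p_m^{**}\le p_0^*$ is equivalent to $(m-3)\kappa\le4(m+3)$.

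If this inequality fails, Case V is the range $p>p_m^{**}$. At $p=p_m^{**}$ we have $B_m=\bl=\bar\beta$.

If it holds, Case V is the range beyond the unique root in $(0,p_0^*]$ of $\gamma_0+\gamma_1=2\gs$, and $B_m=\beta_0=\bar\beta$ at that root. With $X:=\sqrt{1+2\kappa p/m}$, the equation reads $\sqrt{(4+\kappa)^2-8\kappa p}=2+2X$, that is,
\[
(m+1)X^2+2X+1-m-\tfrac14(4+\kappa)^2=0.
\]
Hence $X=(Z-2)/2(m+1)$, and $p=m(X^2-1)/2\kappa=p_m^*$. \qed

\end{document}
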